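\documentclass[a4paper,11pt,reqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}

\title{Approximation of stochastic processes by flows with controlled expansion and coming down from infinity in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bansaye proved that a stochastic differential equation stays close to a deterministic flow, uniformly in the initial condition, when the vector field is non-expansive. We extend this estimate to flows which may expand, with constants independent of the dimension. We then show that every competitive Lotka-Volterra flow, with any number of species, is Lipschitz on the whole orthant. This yields Gaussian estimates of optimal order for Lotka-Volterra diffusions, uniformly over all initial conditions, and a description of all their entrance laws. For competitive birth and death processes, we obtain a uniform scaling limit with exponential speed when a Lyapunov exponent is smaller than $1/2$. For two species this exponent is explicit and the condition is necessary.
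\end{abstract}

\tableofcontents

\section{Introduction}

Fluid limits compare a random process with the solution of a differential equation, see \cite{DN} for a survey. We consider a semimartingale in $\R^d$ and the associated flow,
$$Y_t=y_0+\int_0^t\psi(Y_s)ds+\Theta_t+M_t,\qquad y_t=\Phi(y_0,t)=y_0+\int_0^t\psi(y_s)ds,$$
where $\Theta$ has finite variation and $M$ is a local martingale. To let the process start from infinity, one needs estimates which do not deteriorate with $y_0$. Building on \cite{BBL}, Bansaye \cite[Theorem 3.2]{B} obtained such estimates when, after a change of variables, $\psi$ is \emph{$(L,\alpha)$ non-expansive} on a domain. This means that, on this domain,
$$(\psi(y)-\psi(y'))\cdot(y-y')\le L\|y-y'\|^2+\alpha\|y-y'\|.$$

Here we allow $L$ to be arbitrarily large during short periods, and we ask for a bound on the net expansion produced by the flow. Fix $T,\eps>0$ and a set $D$ containing $(y_t)_{t\le T}$. The sets $\mathcal T_t=\{y\in D:\|y-y_t\|\le\eps\}$ form the \emph{tube} around the trajectory.

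\begin{defi}\label{def}
Let $0=t_0<\dots<t_n=T$, $L_k,\alpha_k\ge0$ and $\Lambda_k\ge1$. The field $\psi$ has controlled expansion in the tube, with these constants, if:

(i) for $1\le k\le n$ and $t\in[t_{k-1},t_k]$, $\psi$ is $(L_k,\alpha_k)$ non-expansive on $\mathcal T_t$;

(ii) for $1\le k<n$, $y,y'\in\mathcal T_{t_k}$ and $t\le T-t_k$, the points $\Phi(y,t),\Phi(y',t)$ are defined, belong to $D$ and satisfy $\|\Phi(y,t)-\Phi(y',t)\|\le\Lambda_k\|y-y'\|$.

\noindent We then set $h_k=t_k-t_{k-1}$ and $w_k=\Lambda_ke^{L_kh_k}$.
\end{defi}

Our general result, Theorem \ref{main}, bounds the distance between the process and the flow by a drift term plus a quantity of order
$$\sum_{k=1}^n w_k\Big(\int_{t_{k-1}}^{t_k}\overline V(t)dt\Big)^{1/2},$$
where $\overline V$ bounds the infinitesimal variance in the tube. The factors $e^{L_kh_k}$ are never multiplied together, and the constants depend neither on $n$ nor on $d$. The case $n=1$ contains Theorem 3.2 of \cite{B}.

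The extension is needed for competitive Lotka-Volterra models. Two species are treated in \cite{B} by covering the quadrant with cones where the field is non-expansive, and by checking that the flow changes cone a bounded number of times. With three species the direction of the flow can oscillate forever \cite{ML}, so this number is unbounded. We prove instead that \emph{every} competitive Lotka-Volterra flow is Lipschitz on the whole orthant (Theorem \ref{flow}). This deterministic fact is the main new ingredient. We obtain the following improvements of \cite{B}.
\begin{itemize}
\item Theorem 5.1 of \cite{B} is a short time approximation of the diffusion, stated for two species, away from the axes and without rate. We prove it in any dimension and on the whole orthant, with the optimal order and a Gaussian tail (Theorem \ref{diff}).
\item The characterization of the diffusion started from infinity is left open in \cite{B}, and so is the start from the unstable direction. We identify all entrance laws in any dimension (Theorem \ref{entr}) and settle the unstable direction (Corollary \ref{dir}).
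\item Theorem 5.3 of \cite{B} gives a scaling limit with error probability $C/K$, for two species, in interior cones and for part of the parameters. We obtain $2e^{-cK}$ on the whole orthant, under a condition which makes sense in any dimension and is necessary for two species (Theorem \ref{scal}).
\end{itemize}

We now turn to related works. Time-dependent contraction metrics for diffusions are used in \cite{PTS}, and Gaussian tube estimates in that setting are proved in \cite{LMYC}, where the flow is also restarted along a time grid. The perturbation bounds of \cite{HJ} involve the exponential of the integrated one-sided Lipschitz constant, which for our models grows like a power of the initial condition. The stochastic Alekseev-Gr\"obner formulas of \cite{HHJM,DS} express the error for continuous processes through first and second derivatives of the flow. Definition \ref{def} requires neither a metric nor second derivatives. The propagation of local errors by the exact flow, on which Lemma \ref{fan} rests, is the classical ``Lady Windermere's fan'' of numerical analysis \cite{HNW}.

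In dimension one, diffusions from infinity are constructed by monotonicity and their fluctuations are known \cite{BCMMS}. In higher dimension, \cite{KPR} studies the direction taken by a competitive death process, assuming that the associated replicator equation converges to an equilibrium. We make no assumption on the dynamics of the direction. Finally, \cite{Tu} describes the escape of a competitive birth and death process from a saddle point at finite distance. The threshold $1/2$ found below recalls the one for P\'olya urns \cite{J}.

\medskip\noindent{\bf Notation.} We write $\|\cdot\|$ for the Euclidean norm and its operator norm, and $\|\cdot\|_p$ for the norm of $L^p(\p)$. Products, powers, absolute values and inequalities of vectors are taken coordinatewise. Positive constants $c,C$ may change from line to line. The propagator of a linear equation is the matrix which maps its solution at time $s$ to its solution at time $t$. Statements of \cite{B} are numbered as in the arXiv version.

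\medskip\noindent{\bf Outline of the paper.} Section \ref{s2} deals with semimartingales and Section \ref{s3} with stochastic differential equations. In Section \ref{s4} we state the results on Lotka-Volterra models, study the flow, and then give the proofs.

\section{Random perturbation of flows with controlled expansion}\label{s2}

We work on a filtered space satisfying the usual conditions. The set $D$ is Borel, and $\psi$ is locally Lipschitz on an open set containing $D$ and has controlled expansion in the tube. Let $Y$ be adapted and c\`adl\`ag with $Y_0=y_0$, and put
$$S_t=\sup_{s\le t}\|Y_s-y_s\|,\qquad \rho=T\wedge\inf\{t:\|Y_t-y_t\|\ge\eps\}.$$
We assume that $Y_t\in D$ for $t<\rho$ and that
$$Y_t=y_0+\int_0^t\psi(Y_s)ds+\Theta_t+M_t\qquad(t\le\rho),$$
where $\Theta$ is continuous, adapted and of finite variation, and $M$ is a local martingale. On $(t_{k-1}\wedge\rho,t_k\wedge\rho]$, we denote by $\theta_k$ the Euclidean total variation of $\Theta$ and by $q_k^2$ the increment of $\sum_i[M^i]$.

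\subsection{Trajectorial control}

On $\{\rho>t_{k-1}\}$, let $z^k_t=\Phi(Y_{t_{k-1}},t-t_{k-1})$ for $t\in[t_{k-1},T]$. Let $G_k\in\mathcal F_{t_{k-1}}$ be the event that $\rho>t_{k-1}$ and $z^k_t\in\mathcal T_t$ for all these $t$. The local error is
$$\Delta_k=\mathbf 1_{G_k}\sup_{t_{k-1}\le t\le t_k\wedge\rho}\|Y_t-z^k_t\|.$$

\begin{lem}\label{fan}
We have $\eps\wedge S_T\le\sum_{k=1}^n\Lambda_k\Delta_k$.
\end{lem}

\begin{proof}
We may assume that the sum is smaller than $\eps$. We claim that whenever $t_{k-1}<\rho$,
\begin{equation}\label{ind}
\sup_{t_{k-1}\le t\le T}\|z^k_t-y_t\|\le\sum_{j<k}\Lambda_j\Delta_j,
\end{equation}
which implies that $G_k$ holds. For $k=1$ we have $z^1=y$. Suppose that \eqref{ind} holds for $k$ and that $t_k<\rho$. Then $Y_{t_k}$ and $z^k_{t_k}$ both belong to $\mathcal T_{t_k}$. Definition \ref{def} (ii) gives $\|z^{k+1}_t-z^k_t\|\le\Lambda_k\Delta_k$ on $[t_k,T]$, and the claim follows by induction.

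For $t\in(t_{k-1},t_k]$ with $t\le\rho$, we deduce $\|Y_t-y_t\|\le\Delta_k+\sum_{j<k}\Lambda_j\Delta_j$. Since $\Lambda_k\ge1$ and $\eps\wedge S_T=\eps\wedge S_\rho$, the lemma is proved.
\end{proof}

\subsection{Perturbation by martingales}

\begin{prop}\label{mom}
For every $p\ge2$ there is $c_p$, depending only on $p$, such that
$$\Big\|\Big(\eps\wedge S_T-\sum_{k=1}^nw_k(\alpha_kh_k+\theta_k)\Big)^+\Big\|_p\le c_p\sum_{k=1}^nw_k\|q_k\|_p .$$
If $M$ is continuous, one can take $c_p=C\sqrt p$ with $C$ universal.
\end{prop}

\begin{proof}
Fix $k$ and assume $\|q_k\|_p<\infty$. We work on $G_k$ and on the interval $[t_{k-1},t_k\wedge\rho]$, and we shift time so that $t_{k-1}=0$. Let $e_t=e^{-L_kt}(Y_t-z^k_t)$, and let $r_t$ be the sum of $\alpha_kt$ and of the variation of $\Theta$ on $[0,t]$. Put $g_t=(\|e_t\|-r_t)^+$. Let $g^*_k$ be the supremum of $g$, with $g_k^*=0$ outside $G_k$. Then
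\begin{equation}\label{loc}
\Delta_k\le e^{L_kh_k}(\alpha_kh_k+\theta_k+g^*_k).
\end{equation}

The function $f(r,y)=((\|y\|-r)^+)^2$, $r\geq 0$, is the squared distance from $y$ to a ball. It is of class $\mathcal C^1$ and $f(r,y+h)\le f(r,y)+\nabla_yf(r,y)\cdot h+\|h\|^2$. Summing the increments of $f(r_t,e_t)$ over subdivisions whose mesh tends to $0$, we get
$$g_t^2\le-2\int_0^tg_s\,dr_s+2\int_0^tg_{s-}\frac{e_{s-}}{\|e_{s-}\|}\cdot de_s+q_k^2,$$
where the integrand is $0$ if $e_{s-}=0$. Before $\rho$, both $Y$ and $z^k$ are in the tube, so
$$\frac{e_s}{\|e_s\|}\cdot\Big(e^{-L_ks}\big(\psi(Y_s)-\psi(z^k_s)\big)-L_ke_s\Big)\le\alpha_k .$$
Hence the first integral absorbs the drift and the contribution of $\Theta$. We are left with
$$g_t^2\le2N_t+q_k^2,\qquad N_t=\int_0^te^{-L_ks}g_{s-}\frac{e_{s-}}{\|e_{s-}\|}\cdot dM_s,\qquad [N]_t\le(g^*_kq_k)^2.$$
Let $b$ be the Burkholder-Davis-Gundy constant for the norm of $L^{p/2}$. By the Cauchy-Schwarz inequality,
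$$\|g^*_k\|_p^2\le2b\|g^*_k\|_p\|q_k\|_p+\|q_k\|_p^2 .$$
The left side is finite because $g^*_k\le2\eps+q_k$. Thus $\|g^*_k\|_p\le(2b+1)\|q_k\|_p$. For continuous martingales $b\le C\sqrt p$, see \cite{BY}. We conclude with \eqref{loc} and Lemma \ref{fan}.
\end{proof}

Optimizing Markov's inequality over $p$ gives the standard implication
\begin{equation}\label{gauss}
\|Z\|_p\le a\sqrt p\ \text{ for all }p\ge2\quad\Longrightarrow\quad\p(|Z|\ge\eps)\le2e^{-c\eps^2/a^2},
\end{equation}
where $c$ is universal.

\section{Estimates for stochastic differential equations}\label{s3}

We take the framework of \cite[Section 3]{B}. The process $X$ has values in a Borel set $E\subset\R^d$ and is the unique strong solution of
$$X_t=x_0+\int_0^tb(X_s)ds+\int_0^t\sigma(X_s)dB_s+\int_0^t\!\!\int H(X_{s-},z)N(ds,dz)+\int_0^t\!\!\int G(X_{s-},z)\widetilde N(ds,dz).$$
Here $B$ is a Brownian motion, $N$ is an independent Poisson measure with intensity $ds\,q(dz)$, and $\widetilde N$ is its compensated measure. The coefficients are measurable and locally bounded, $G$ is bounded and $HG=0$. The integral of $H$ converges absolutely and that of $G$ is a locally square integrable martingale.

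\subsection{Main result}

The change of variables is the one of \cite[Assumption 3.1]{B}.

\begin{assumption}\label{ass}
The set $D$ is open and $b$ is locally Lipschitz on $D$. The map $F$, with values in $\R^d$, is $\mathcal C^2$ on a neighborhood of $\overline{D\cup E}$. It is injective on $D$, where its Jacobian matrix $J_F$ is invertible. The integral $h_F(x)=\int[F(x+H(x,z))-F(x)]q(dz)$ converges absolutely on $E$. It has an extension which is locally bounded on $\overline{D\cup E}$ and locally Lipschitz on $D$.
\end{assumption}

Let $\phi_F$ be the flow of $b+J_F^{-1}h_F$ on $D$. Its image by $F$ is the flow of $\psi_F=(J_Fb+h_F)\circ F^{-1}$ on $F(D)$. We put $d_F(x,y)=\|F(x)-F(y)\|$ and
\begin{align*}
\widetilde b_F(x)&=\frac12\sum_{i,j}(\sigma\sigma^*)_{ij}(x)\,\partial_{ij}F(x)+\int[F(x+G(x,z))-F(x)-J_F(x)G(x,z)]q(dz),\\
V_F(x)&=\sum_{i,j}(J_F\sigma)_{ij}(x)^2+\int\|F(x+H(x,z)+G(x,z))-F(x)\|^2q(dz).
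\end{align*}

\begin{thm}\label{main}
Let Assumption \ref{ass} hold, and let $x_0\in E\cap D$ and $T,\eps>0$. Suppose that for $t\le T$ the point $x_t=\phi_F(x_0,t)$ is defined and the set $E_t=\{x\in E:d_F(x,x_t)\le\eps\}$ is included in $D$. Suppose that $\psi_F$ has controlled expansion in the tube of $F(D)$ of radius $\eps$ around $(F(x_t))_{t\le T}$. Let $\overline V,\overline b$ be nonnegative integrable functions such that $V_F\le\overline V(t)$ and $\|\widetilde b_F\|\le\overline b(t)$ on $E_t$, and set
$$\kappa=\sum_{k=1}^nw_k\int_{t_{k-1}}^{t_k}(\alpha_k+\overline b(t))dt,\qquad\Sigma=\sum_{k=1}^nw_k\Big(\int_{t_{k-1}}^{t_k}\overline V(t)dt\Big)^{1/2}.$$
If $\kappa<\eps$, then
$$\p_{x_0}\Big(\sup_{t\le T}d_F(X_t,x_t)\ge\eps\Big)\le\frac{C\,\Sigma^2}{(\eps-\kappa)^2}.$$
If moreover $H=G=0$, this probability is at most $2\exp(-c(\eps-\kappa)^2/\Sigma^2)$. The constants $c$ and $C$ are universal.
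\end{thm}

Let us recover \cite[Theorem 3.2]{B}. There, $\psi_F$ is $(L,\alpha)$ non-expansive on $F(D)$ and $4\alpha Te^{2LT}\le\eps$. The bound obtained is $C_de^{4LT}I$, where $I=\int_0^Tv$ and $v(t)$ dominates $\eps^{-2}V_F+\eps^{-1}\|\widetilde b_F\|$ on $E_t$. Take $n=1$ and $\Lambda_1=1$, so that Definition \ref{def} (ii) is void, and take $\overline V=\eps^2v$, $\overline b=\eps v$. If $e^{LT}I\le1/4$, then $\kappa\le\eps/2$ and the probability is at most $4Ce^{2LT}I$. Otherwise it is trivially at most $4e^{LT}I$.

\medskip\noindent\emph{Example.} In general the standard deviations of the blocks do add up, so a Lipschitz bound on the flow alone would not be enough. Take $F$ equal to the identity of $\R^2$, $T=1$, $x_0=0$ and
$$dX^1_t=n|X^2_t|dt,\qquad dX^2_t=-nX^2_tdt+\eta\,dB_t.$$
The flow $(x_1+(1-e^{-nt})|x_2|,\,e^{-nt}x_2)$ is $2$-Lipschitz for every $n$. With $t_k=k/n$ and $L_k=\sqrt2n$, we get $\Sigma\le C\eta\sqrt n$. This order is exact, since the ergodic theorem for the Ornstein-Uhlenbeck process gives $X^1_1/(\eta\sqrt n)\to\pi^{-1/2}$ in probability. For this distance, the bound of \cite{B} is exponentially large in $n$.

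\begin{proof}[Proof of Theorem \ref{main}]
Let $Y=F(X)$. Before $\rho$, we have $X_t\in E_t\subset D$. As in the proof of \cite[Theorem 3.2]{B}, It\^o's formula gives the decomposition of Section \ref{s2} up to time $\rho$, with $\psi=\psi_F$, $\Theta_t=\int_0^t\widetilde b_F(X_s)ds$ and
$$M_t=\int_0^t(J_F\sigma)(X_s)dB_s+\int_0^t\!\!\int\big[F\big(X_{s-}+(H+G)(X_{s-},z)\big)-F(X_{s-})\big]\widetilde N(ds,dz).$$
Hence $\theta_k\le\int_{t_{k-1}}^{t_k}\overline b$ and $\E(q_k^2)\le\int_{t_{k-1}}^{t_k}\overline V$. On $\{S_T\ge\eps\}$, the variable estimated in Proposition \ref{mom} is at least $\eps-\kappa$. The first bound follows by taking $p=2$. Without jumps, $q_k^2\le\int_{t_{k-1}}^{t_k}\overline V$ almost surely, and we use \eqref{gauss}.
\end{proof}

\section{Uniform estimates for competitive Lotka-Volterra processes in any dimension}\label{s4}

Let $\tau\in\R^d$ and let $A=(a_{ij})$ satisfy
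$$a_{ii}>0,\qquad a_{ij}\ge0\qquad(1\le i,j\le d).$$
We denote by $x(t)=\phi(x,t)$ the solution, started from $x\in\R_+^d=[0,\infty)^d$, of
\begin{equation}\label{ode}
x_i'(t)=x_i(t)\big(\tau_i-(Ax(t))_i\big).
\end{equation}
As in \cite{B}, we use the distances $d_\beta(x,y)=\|x^\beta-y^\beta\|$. We put
$$R=\max_i\sum_j\frac{a_{ij}}{a_{jj}}\ge1,\qquad\lambda=1-\frac1{36R^2}\in(1/2,1).$$
In this section, constants may depend on the coefficients of the model and on $\beta$, but never on the initial condition.

\begin{thm}\label{flow}
For $T>0$ and $\beta\in(0,1]$, there is $C$ such that for all $x,y\in\R_+^d$ and $t\le T$,
$$d_\beta(\phi(x,t),\phi(y,t))\le C\,(1+t\|x\|+t\|y\|)^{(\lambda-\beta)^+}d_\beta(x,y).$$
In particular, the flow is Lipschitz on $\R_+^d$ for $d_\lambda$ and for the Euclidean distance.
\end{thm}

The value of $\lambda$ is not optimal. What matters below is that $\lambda<1$.

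\subsection{Short time estimates and entrance laws for competitive diffusions}

Let $\sigma_i\ge0$ and let $\p_x$ be the law of the solution, started from $x$, of
\begin{equation}\label{sde}
dX^i_t=X^i_t\big(\tau_i-(AX_t)_i\big)dt+\sigma_i\sqrt{X^i_t}\,dB^i_t,
\end{equation}
where $B$ is a $d$-dimensional Brownian motion. Pathwise uniqueness holds \cite{YW}, each $e^{-\tau_it}X^i_t$ is a nonnegative supermartingale absorbed at $0$, and $x\mapsto\p_x$ is weakly continuous \cite[Chapter 11]{SV}.

\begin{thm}\label{diff}
For $\beta\in(0,1)$, there is $c>0$ such that for all $T,\eps\in(0,1]$,
$$\sup_{x\in\R_+^d}\p_x\Big(\sup_{t\le T}d_\beta(X_t,\phi(x,t))\ge\eps\Big)\le2\exp\Big(-\frac{c\,\eps^2}{T^{2\min(\beta,1-\beta)}}\Big).$$
\end{thm}

The estimate holds up to the boundary of the orthant, which was not expected in \cite{B}. It is compatible with extinction: a species can die out quickly only if it also becomes rare for the flow.

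The order $T^{\min(\beta,1-\beta)}$ is optimal as soon as some $\sigma_i$, say $\sigma_1$, is positive. Start from $(1/T,0,\dots,0)$. Then $U_s=TX^1_{Ts}$ solves $dU=U(\tau_1T-a_{11}U)ds+\sigma_1T\sqrt U\,dW$ with $U_0=1$. By the small noise central limit theorem, $X^1_T-x_1(T)$ has a non-degenerate Gaussian limit as $T\to0$, so $d_\beta$ is of order $T^{1-\beta}$. If we start from $(T,0,\dots,0)$, then $X^1_{Ts}/T$ converges to a Feller diffusion, and $d_\beta$ is of order $T^\beta$.

\medskip
We now let the process start from infinity. Endow $\mathcal C=\mathcal C((0,\infty),\R_+^d)$ with locally uniform convergence, and let $\mathcal E\subset\mathcal C$ be the set of all solutions of \eqref{ode} on $(0,\infty)$. It contains the trajectories $\phi(x,\cdot)$ and those which come down from infinity. An \emph{entrance law} is a probability $Q$ on $\mathcal C$ under which, for every $s>0$, the process $(X_{s+t})_{t\ge0}$ has law $\int Q(X_s\in dx)\p_x$.

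\begin{thm}\label{entr}
(i) The map $\phi(x,\cdot)\mapsto\p_x$ has a unique weakly continuous extension $\gamma\mapsto\p_\gamma$ to $\mathcal E$. Each $\p_\gamma$ is an entrance law and satisfies the bound of Theorem \ref{diff}, with $\gamma(t)$ in place of $\phi(x,t)$.

(ii) Under $\p_\gamma$, $\phi(X_s,\cdot)\to\gamma$ almost surely as $s\to0$. Thus the laws $\p_\gamma$ are mutually singular. For any sequence $(x^n)$ in $\R_+^d$, the laws $\p_{x^n}$ converge weakly on $\mathcal C$ if and only if $\phi(x^n,1)$ converges.

(iii) Every entrance law equals $\int_{\mathcal E}\p_\gamma\,m(d\gamma)$ for a unique probability $m$ on $\mathcal E$.
\end{thm}

So the noise neither creates nor merges ways of coming down from infinity. We call $z\in\R_+^d\setminus\{0\}$ a \emph{stationary direction} if $(Az)_i=1$ whenever $z_i>0$.

\begin{cor}\label{dir}
Let $z$ be a stationary direction, stable or not. Then $\p_{rz}$ converges weakly on $\mathcal C$ as $r\to\infty$, and under the limit $tX_t\to z$ almost surely as $t\to0$.
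\end{cor}

For two species with $a_{12}>a_{22}$ and $a_{21}>a_{11}$, Corollary 5.2 (ii) of \cite{B} shows that one species dies out instantaneously from every direction but the interior stationary one. From this remaining direction, both species therefore survive for a positive time.

\subsection{Scaling limits of competitive birth and death processes}

Let $K\ge1$ and $\nu_i,\mu_i\ge0$ with $\nu_i-\mu_i=\tau_i$. The process $X^K$ lives on $E_K=K^{-1}\{0,1,\dots\}^d$. From $x$, its $i$th coordinate increases by $1/K$ at rate $K\nu_ix_i$ and decreases by $1/K$ at rate $Kx_i(\mu_i+(Ax)_i)$.

The relevant exponent comes from the system
\begin{equation}\label{log}
u_i'=u_i(1-(Au)_i),\qquad U'=-\diag(u)A\,U,\qquad U(0)=I.
\end{equation}
When $\tau=0$, the first equation describes $tx(t)$ in the time scale $\log t$. The box $\mathcal K=\prod_i[0,1/a_{ii}]$ is forward invariant, and we set
$$\lambda_*=\lim_{s\to\infty}\frac1s\log\max_{u(0)\in\mathcal K}\|U(s)\| .$$
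The limit exists by subadditivity, and the choice $u(0)=0$ shows that $\lambda_*\ge0$.

\begin{thm}\label{scal}
(i) Assume $\lambda_*<1/2$. For $T,\eps>0$ and $\beta\in(0,1/2)$, there is $c>0$ such that for all $K\ge1$,
$$\sup_{x\in E_K}\p_x\Big(\sup_{t\le T}d_\beta(X^K_t,\phi(x,t))\ge\eps\Big)\le2e^{-cK}.$$
(ii) Let $d=2$. Then
$$\lambda_*=\frac{(a_{12}-a_{22})(a_{21}-a_{11})}{a_{12}a_{21}-a_{11}a_{22}}<1\quad\text{if $a_{12}>a_{22}$ and $a_{21}>a_{11}$},$$
and $\lambda_*=0$ otherwise. If $\lambda_*\ge1/2$, then for all $T>0$ and $\beta\in(\lambda_*/2,1/2)$,
$$\inf_{K\ge1}\ \sup_{x\in E_K}\p_x\Big(\sup_{t\le T}d_\beta(X^K_t,\phi(x,t))\ge1\Big)>0.$$
\end{thm}

All the parameters covered by \cite[Theorem 5.3]{B} have $\lambda_*=0$. If $a_{11}=a_{22}$ and $a_{12}=a_{21}$, the conclusion of (i) holds exactly when $a_{12}<3a_{11}$. In any dimension, $\lambda_*=0$ if $A$ is symmetric positive definite, because $Uv\cdot AUv$ is then non-increasing for every $v$. We do not prove the necessity of the condition for $d\ge3$.

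\subsection{Expansion of the flow}

Let $\bar\tau=\max_i|\tau_i|$ and $T_0=\min(1,1/(8R^2\bar\tau))$, so that $e^{\bar\tau T_0}\le2$. We have $x_i(t)=x_iE_i(t)$, where
\begin{equation}\label{apriori}
E_i(t)=\exp\int_0^t\big(\tau_i-(Ax(s))_i\big)ds\le\frac{e^{\bar\tau t}}{1+a_{ii}x_it}.
\end{equation}
The inequality comes from $(1/E_i)'\ge a_{ii}x_i-\bar\tau/E_i$. In particular $\|x(t)\|\le C\min(\|x\|,1/t)$ for $t\le1$. We will also use that, for $a,b\ge0$ and $0<\beta\le\beta'\le1$,
\begin{equation}\label{elem}
|a^\beta-b^\beta|\le|a^{\beta'}-b^{\beta'}|^{\beta/\beta'},\qquad|a^{\beta'}-b^{\beta'}|\le\frac{\beta'}{\beta}(a\vee b)^{\beta'-\beta}|a^\beta-b^\beta|.
\end{equation}

\subsubsection{A supersolution built from weighted time averages}

Averaging $(\log x_i)'$ over time is a classical tool for these systems \cite[Section 5.2]{HS}. With the weight $\sqrt s$, it provides a supersolution of the linearized equation along an arbitrary trajectory. Let $A^\circ$ be the matrix $A$ with its diagonal replaced by zeros.

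\begin{lem}\label{key}
For every $x\in\R_+^d$, the propagator of $\zeta'=\diag(x(t))A^\circ\zeta$ satisfies
$$\|Z(t,s)\|\le C(t/s)^\lambda\qquad(0<s\le t\le T_0).$$
\end{lem}

\begin{proof}
Replacing $x_i$ by $a_{ii}x_i$, we may assume that $a_{ii}=1$ and that the row sums of $A$ are at most $R$. Put
$$u(t)=tx(t),\qquad v(t)=\frac1{2\sqrt t}\int_0^t\sqrt s\,x(s)ds,\qquad\text{so that}\qquad tv'=\frac{u-v}2 .$$
For $t\le T_0$, \eqref{apriori} gives $u_i\le2$ and hence $v_i\le2$. Since $x_i(s)\ge x_i(t)/2$ for $s\le t$, we also have $v_i\ge u_i/6$.

Suppose $x_i>0$. From $(Ax)_i=\tau_i-(\log x_i)'$ and an integration by parts,
$$(Av(t))_i=\frac{\tau_it}3+\frac1{4\sqrt t}\int_0^t\log\frac{x_i(s)}{x_i(t)}\,\frac{ds}{\sqrt s}.$$
We now use
$$\log\frac{x_i(s)}{x_i(t)}=\log\frac ts+\log\frac{u_i(s)}{u_i(t)}\le\log\frac ts-1+\frac{u_i(s)}{u_i(t)},\qquad\int_0^t\Big(\log\frac ts-1\Big)\frac{ds}{\sqrt s}=2\sqrt t .$$
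This gives $(Av)_i\le\tau_it/3+1/2+v_i/(2u_i)$, and therefore
\begin{equation}\label{average}
u_i(Av)_i\le\frac{u_i+v_i}2+\frac{2\bar\tau t}3 .
\end{equation}
This inequality is trivial when $x_i=0$.

Let $\eta=1/(3R^2)$ and $g_i=v_i+\eta\in[\eta,3]$. Our choices give $2\bar\tau T_0/3\le\eta/4$ and $3(1-\lambda)=\eta/4$. Moreover
$$\eta Ru_i-u_iv_i\le\eta Ru_i-\frac{u_i^2}6\le\frac32\eta^2R^2=\frac\eta2 .$$
With \eqref{average}, we obtain
$$u_i(A^\circ g)_i\le u_i(Av)_i-u_iv_i+\eta Ru_i\le\frac{u_i+v_i}2+\frac{3\eta}4 .$$
On the other hand,
$$\lambda g_i+tg_i'=\frac{u_i+v_i}2+\eta-(1-\lambda)g_i\ge\frac{u_i+v_i}2+\frac{3\eta}4 .$$
These two lines show that $(t^\lambda g)'\ge\diag(x(t))A^\circ(t^\lambda g)$. The matrix $\diag(x(t))A^\circ$ has nonnegative entries. Hence $Z(t,s)$ has nonnegative entries and $Z(t,s)s^\lambda g(s)\le t^\lambda g(t)$. So the row sums of $Z(t,s)$ are at most $(3/\eta)(t/s)^\lambda$.
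\end{proof}

\subsubsection{Derivative of the flow and proof of Theorem \ref{flow}}

The Jacobian matrix of the field in \eqref{ode} is $J(x)=\diag(\tau-Ax)-\diag(x)A$. We compare it with
$$J^\sharp(x)=\diag(\tau-Ax)+\diag(x)A^\circ ,$$
which satisfies $J_{ii}\le J^\sharp_{ii}$ and $|J_{ij}|=J^\sharp_{ij}$ for $i\ne j$. Let $W(x,t)$ solve $\partial_tW=J^\sharp(x(t))W$ with $W(x,0)=I$.

\begin{lem}\label{der}
For $x\in\R_+^d$ and $t\le T_0$,
$$\Big|\frac{\partial\phi_i}{\partial x_k}(x,t)\Big|\le W_{ik}(x,t)\le\delta_{ik}E_k(t)+Ctx_i(t)(1+tx_k)^{\lambda-1}\le C(1+tx_k)^{\lambda-1}.$$
\end{lem}

\begin{proof}
If $\xi'=J\xi$, then $|\xi|'\le J^\sharp|\xi|$ almost everywhere. The off-diagonal entries of $J^\sharp$ are nonnegative, so the first inequality follows by comparison.

Let $w$ be the $k$th column of $W$ and $\zeta(t)=\int_0^tw$. Since $(w_i/E_i)'=x_i(0)(A^\circ w)_i$,
$$\zeta_i'(t)=w_i(t)=\delta_{ik}E_k(t)+x_i(t)(A^\circ\zeta(t))_i .$$
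By variation of constants, Lemma \ref{key} and \eqref{apriori},
$$\|\zeta(t)\|\le C\int_0^t\Big(\frac ts\Big)^\lambda\frac{ds}{1+sx_k}=Ct\int_0^1\frac{r^{-\lambda}dr}{1+rtx_k}\le Ct(1+tx_k)^{\lambda-1}.$$
This gives the second inequality, and \eqref{apriori} gives the third.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flow}]
Let $t\le T_0$ and $x\in(0,\infty)^d$. In the coordinates $x^\beta$, the entry $(i,k)$ of the Jacobian matrix of the flow is $(x_k/x_i(t))^{1-\beta}\partial\phi_i/\partial x_k$. By Lemma \ref{der}, its modulus is at most
$$\delta_{ik}E_k(t)^\beta+C(tx_i(t))^\beta(tx_k)^{1-\beta}(1+tx_k)^{\lambda-1}\le C(1+tx_k)^{(\lambda-\beta)^+}.$$
We integrate along the segment from $x^\beta$ to $y^\beta$, and extend the result to the boundary by continuity. For $t>T_0$, we apply it on successive intervals of length at most $T_0$. From the second interval on, the starting points are bounded by \eqref{apriori}.
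\end{proof}

\subsubsection{Stationary directions and perturbed linear equations}

\begin{lem}\label{stat}
Let $z$ be a stationary direction and $z^r(t)=z/(t+1/r)$. For $r>0$ and $t\le1$,
$$d_\lambda(\phi(rz,t),z^r(t))\le Ct^{1-\lambda},\qquad\|\phi(rz,t)-z^r(t)\|\le C.$$
\end{lem}

\begin{proof}
Faces of the orthant are invariant, so we only keep the coordinates where $z_i>0$. The curve $z^r$ solves \eqref{ode} with $\tau=0$. In the coordinates $x^\lambda$, its velocity differs from the field of \eqref{ode} by $\lambda\tau z^r(s)^\lambda$, whose norm is at most $Cs^{-\lambda}$. By Theorem \ref{flow}, the curve $s\mapsto\phi(z^r(s),t-s)^\lambda$ then has speed at most $Cs^{-\lambda}$. Integrating over $[0,t]$ gives the first bound. The second follows from \eqref{elem}, since all coordinates are at most $C/t$.
\end{proof}

\begin{lem}\label{rob}
Let $\lambda_1>\lambda_*$. There are $\delta,C>0$ and $T_1\in(0,T_0]$ with the following property. For every $x\in\R_+^d$ and every measurable matrix function $P$ with $\|P(t)\|\le\delta/t$, the propagator of $\zeta'=(P(t)-\diag(x(t))A)\zeta$ has norm at most $C(t/s)^{\lambda_1}$ for $0<s\le t\le T_1$.
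\end{lem}

\begin{proof}
Choose $S$ such that $\max_{\mathcal K}\|U(S)\|<e^{\lambda_1S}$. In the time scale $\log t$, the function $u=tx(t)$ solves $u_i'=u_i(1+t\tau_i-(Au)_i)$, and the linear equation becomes $\zeta'=(tP-\diag(u)A)\zeta$. For $t\le T_1$, $u$ belongs to $e^{\bar\tau T_1}\mathcal K$ by \eqref{apriori}.

By Gronwall's lemma, on any interval of length $S$ the function $u$ is within $C_ST_1$ of a solution of \eqref{log} started in $\mathcal K$. The propagator over this interval is then within $C_S(T_1+\delta)$ of the corresponding $U(S)$. Its norm is thus at most $e^{\lambda_1S}$ when $T_1$ and $\delta$ are small. We multiply these bounds, and the last incomplete interval contributes a constant.
\end{proof}

\subsection{Proofs of Theorems \ref{diff} and \ref{entr}, Corollary \ref{dir} and Theorem \ref{scal}}

\begin{proof}[Proof of Theorem \ref{diff}]
We begin with $\beta=1/2$. We apply Proposition \ref{mom} to $Y=\sqrt X$, with $D=\R_+^d$, a tube of radius $1$ and $\psi(y)=y(\tau-Ay^2)/2$. Let $T^i$ be the hitting time of $0$ by $X^i$. It\^o's formula before $T^i$ gives the required decomposition, with
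$$M^i_t=\frac{\sigma_i}2B^i_{t\wedge T^i},\qquad\Theta^i_t=-\int_0^{t\wedge T^i}\frac{\sigma_i^2}{8Y^i_s}ds .$$
The last integral converges at $T^i$ because all other terms do. The identity persists after $T^i$ because $\psi_i(Y)=0$ there.

We first bound $\Theta$. Fix $t\le1$, and let $B^*_t=\sup_{s\le t}\|B_s\|$ and $\vartheta=t\wedge\inf\{s:Y^i_s\le\sqrt t\}$. Then $|\Theta^i_\vartheta|\le\sigma_i^2\sqrt t/8$. For $\vartheta<s\le t$, the inequality $\psi_i(y)\le\bar\tau y_i/2$ gives
$$Y^i_s+|\Theta^i_s-\Theta^i_\vartheta|\le\sqrt t+\sigma_iB^*_t+\frac{\bar\tau}2\int_\vartheta^sY^i_rdr .$$
Gronwall's lemma yields $|\Theta^i_t|\le C(\sqrt t+B^*_t)$. Each $\Theta^i$ is monotone, so for any subdivision
$$\|\theta_k\|_p\le C\sqrt{pt_k},\qquad q_k\le C\sqrt{t_k}.$$

Take $t_k=2^{k-n}T$ for $1\le k\le n$, with $n$ so large that $t_1(1+\|x\|)\le1$. On the convex set $\mathcal T_t$, both $\|y\|^2$ and the Jacobian matrix of $\psi$ are bounded by $C\min(1+\|x\|,1/t)$. Definition \ref{def} (i) thus holds with $\alpha_k=0$, $L_1=C(1+\|x\|)$ and $L_k=C/t_{k-1}$ for $k\ge2$. In all cases $L_kh_k\le C$. By Theorem \ref{flow}, condition (ii) holds with $\Lambda_k=C(T/t_k)^{\lambda-1/2}$. Proposition \ref{mom} gives
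$$\|1\wedge S_T\|_p\le C\sqrt p\sum_{k=1}^n\Big(\frac T{t_k}\Big)^{\lambda-1/2}\sqrt{t_k}=C\sqrt{pT}\sum_{k=1}^n\Big(\frac{t_k}T\Big)^{1-\lambda}\le C\sqrt{pT}.$$
The case $\beta=1/2$ follows from \eqref{gauss}.

For other values of $\beta$, we may assume that $\eps/T^{\min(\beta,1-\beta)}$ is larger than any given constant, since otherwise the bound is trivial for $c$ small. If $\beta<1/2$, \eqref{elem} gives $d_\beta\le Cd_{1/2}^{2\beta}$. The probability is then at most $2\exp(-c(\eps/T^\beta)^{1/\beta})$, which is enough as $1/\beta>2$.

If $\beta>1/2$, let $s_j=2^{-j}T$. For $t\in[s_{j+1},s_j]$, \eqref{apriori} and \eqref{elem} show that
$$d_{1/2}(X_t,x(t))\le1\quad\Longrightarrow\quad d_\beta(X_t,x(t))\le Cs_j^{1/2-\beta}d_{1/2}(X_t,x(t)).$$
We apply the case $1/2$ on $[0,s_j]$ with the threshold $c\eps s_j^{\beta-1/2}$. The probability is at most $\sum_{j\ge0}2\exp(-c\eps^2s_j^{2\beta-2})$, which gives the result after decreasing $c$.
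\end{proof}

To construct the entrance laws, we compare two solutions $X,X'$ of \eqref{sde}, started from $x,y$ and driven by the same Brownian motion. We combine the Yamada-Watanabe argument with Lemma \ref{der}.

\begin{lem}\label{coup}
For $\delta>0$, there is $C_\delta$ such that for $0<t\le T_0$ and $d_\lambda(x,y)\le1$,
$$\p(\|X_t\|>C_\delta/t)\le\delta,\qquad\E(1\wedge\|X_t-X'_t\|)\le\delta+C_\delta t^{\lambda-1}d_\lambda(x,y).$$
\end{lem}

\begin{proof}
Let $\rho$ be the first time $s>0$ at which $\|X_s-x(s)\|$ or $\|X'_s-x(s)\|$ reaches $rs^{\lambda-1}$. We claim that $\p(\rho\le T_0)\le\delta$ for some $r$ independent of $x,y$.

By Theorems \ref{flow} and \ref{diff}, there is $s_0=s_0(\delta)$ such that, with probability at least $1-\delta/2$, both $d_\lambda(X_s,x(s))$ and $d_\lambda(X'_s,x(s))$ are at most $C$ on $[0,s_0]$. By \eqref{elem}, the Euclidean distances are then at most $Cs^{\lambda-1}$, and $X_{s_0},X'_{s_0}$ are bounded by $C/s_0$. On $[s_0,T_0]$ we use the maximal inequality for nonnegative supermartingales. This proves the claim and the first assertion.

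Let $\xi=X-X'$. The field is quadratic, so the drift of $\xi$ is $J((X+X')/2)\xi$. Before $\rho$, this matrix differs from $J(x(s))$ by at most $Crs^{\lambda-1}$. Since $d\langle\xi^i\rangle_s\le\sigma_i^2|\xi^i_s|ds$, the local time of $\xi^i$ at $0$ vanishes \cite[Lemma IX.3.3]{RY}. Tanaka's formula gives, before $\rho$,
$$d|\xi_s|\le J^\sharp(x(s))|\xi_s|ds+C_\delta s^{\lambda-1}\|\xi_s\|\mathbf 1\,ds+d\widehat M_s,$$
where $\mathbf 1=(1,\dots,1)$ and $\widehat M$ is a square integrable martingale.

The matrix $W(x(s),t-s)$ is the propagator of $J^\sharp$ from $s$ to $t$. Its entries are nonnegative and bounded by Lemma \ref{der}, and its derivative in $s$ is $-W(x(s),t-s)J^\sharp(x(s))$. We apply the product rule to $W(x(s),t-s)|\xi_s|$ on $[0,t\wedge\rho]$ and take expectations. The bounded function $f(t)=\E(\|\xi_t\|;t<\rho)$ then satisfies
$$f(t)\le C\sum_k(1+tx_k)^{\lambda-1}|x_k-y_k|+C_\delta\int_0^ts^{\lambda-1}f(s)ds .$$
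By \eqref{elem}, $|x_k-y_k|\le C(1+x_k)^{1-\lambda}d_\lambda(x,y)$. The first term is therefore at most $Ct^{\lambda-1}d_\lambda(x,y)$. Both $s^{\lambda-1}$ and $s^{2\lambda-2}$ are integrable at $0$, so Gronwall's lemma gives $f(t)\le C_\delta t^{\lambda-1}d_\lambda(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{entr}]
By \eqref{apriori}, every $\gamma\in\mathcal E$ satisfies $\|\gamma(t)\|\le C/(t\wedge1)$. Hence $\mathcal E$ is compact by Ascoli's theorem. The trajectories $\phi(x,\cdot)$ are dense in it, because $\gamma=\lim_{s\to0}\phi(\gamma(s),\cdot)$.

(i) Let $t\in(0,T_0]$ and let $g$ be a bounded continuous functional of the path on $[t,\infty)$. Denote by $(P_s)$ the semigroup of $X$. By the Markov property, $\E_x(g)=P_tG(x)$ for a bounded continuous function $G$. By Lemma \ref{coup}, the functions $P_{t-s}G$, $s\le t/2$, are uniformly equicontinuous for $d_\lambda$. Theorem \ref{diff} then gives
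$$\sup_x\big|P_tG(x)-P_{t-s}G(\phi(x,s))\big|\le\sup_x\E_x\big|P_{t-s}G(X_s)-P_{t-s}G(\phi(x,s))\big|\underset{s\to0}{\longrightarrow}0 .$$
The continuous functions $\gamma\mapsto P_{t-s}G(\gamma(s))$ thus converge uniformly on a dense subset of $\mathcal E$, hence on $\mathcal E$. Their limit is a continuous extension of $\phi(x,\cdot)\mapsto\E_x(g)$.

For each $t\le T_0$, the laws of $X_t$ under $(\p_x)_x$ are tight by Lemma \ref{coup}. By the Markov property and the continuity of $x\mapsto\p_x$, the family $(\p_x)_x$ is tight on $\mathcal C$. The functionals $g$ determine the laws on $\mathcal C$, so we obtain the continuous extension $\gamma\mapsto\p_\gamma$. The definition of an entrance law is stable under weak limits, again because $x\mapsto\p_x$ is continuous. The bound of Theorem \ref{diff} is continuous in $\eps$. It passes to the limit on each interval $[s,T]$ by the portmanteau theorem, and we let $s\to0$.

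(ii) By (i), $d_\lambda(X_s,\gamma(s))\to0$ almost surely under $\p_\gamma$. By Theorem \ref{flow},
$$d_\lambda(\phi(X_s,t),\gamma(s+t))\le Cd_\lambda(X_s,\gamma(s))$$
for bounded $t$, which gives the first assertion. In particular $\gamma\mapsto\p_\gamma$ is injective. So is $\gamma\mapsto\gamma(1)$, by uniqueness for \eqref{ode}. These two continuous injections of the compact set $\mathcal E$ are homeomorphisms onto their compact images. This gives the criterion for convergence.

(iii) Let $Q$ be an entrance law and let $m_s$ be the law of $\phi(X_s,\cdot)$ under $Q$. The law of $(X_{s+t})_{t>0}$ is $\int\p_\gamma\,m_s(d\gamma)$, and it converges to $Q$ as $s\to0$. Along a subsequence, $m_s$ converges to a probability $m$ on $\mathcal E$, and (i) gives $Q=\int\p_\gamma\,m(d\gamma)$. By (ii), any such $m$ is the law of $\lim_{s\to0}\phi(X_s,\cdot)$ under $Q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dir}]
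By Lemma \ref{stat}, every limit point $\gamma$ of $\phi(rz,\cdot)$ satisfies $d_\lambda(\gamma(t),z/t)\le Ct^{1-\lambda}$. Two limit points thus satisfy $d_\lambda(\gamma(t),\widetilde\gamma(t))\to0$ as $t\to0$, and they coincide by Theorem \ref{flow}. Hence $\p_{rz}\to\p_\gamma$. Under $\p_\gamma$, we have $d_\lambda(tX_t,z)=t^\lambda d_\lambda(X_t,z/t)\to0$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scal} (i)]
By \eqref{elem} we may assume $\lambda_*<\beta<1/2$. Fix $\lambda_1\in(\lambda_*,\beta)$ and take $\delta,T_1$ from Lemma \ref{rob}. We write $X=X^K$ and
$$m^i_t=x_i\exp\int_0^t\big(\tau_i-(AX_s)_i\big)ds .$$
Note that $m^i_t\le2m^i_s$ for $s\le t\le T_1$. Constants below do not depend on $K$.

\emph{Step 1.} We show that for every $\eta\in(0,1)$, with probability at least $1-C_\eta e^{-c_\eta K}$,
\begin{equation}\label{good}
|X^i_t-m^i_t|\le\eta(1+m^i_t)^{1-\beta}\qquad(t\le T_1,\ 1\le i\le d).
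\end{equation}
We may assume $x_i>0$. The process $Z=X^i/m^i$ is a local martingale started from $1$. Its jumps have size $1/(Km^i)$ and
$$d\langle Z\rangle_t=\frac{Z_t\,(\nu_i+\mu_i+(AX_t)_i)}{Km^i_t}dt=\frac{Z_t}K\Big(\frac{2\nu_i}{m^i_t}dt+d\Big(\frac1{m^i_t}\Big)\Big).$$
Let $h\in(0,1)$ and $\varsigma_j=T_1\wedge\inf\{t:m^i_t\le2^jh\}$ for $j\ge0$. Up to time $\varsigma_j$, and as long as $Z\le2$, the bracket and the jumps are at most $C/(K2^jh)$.

By Freedman's inequality \cite{DZ}, a martingale with bracket at most $v$ and jumps at most $a$ deviates by $y$ with probability at most $2\exp(-y^2/(2v+2ay))$. Therefore
$$\p\Big(\exists j\ge0:\ \sup_{t\le\varsigma_j}|Z_t-1|\ge2^{-j\beta}\Big)\le\sum_{j\ge0}2\exp\big(-cKh2^{j(1-2\beta)}\big)\le C_he^{-chK}.$$
We work outside this event. If $0<t\le\varsigma_0$, choose $j$ such that $\varsigma_{j+1}<t\le\varsigma_j$. Then $m^i_t\le2^{j+2}h$, so
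$$|X^i_t-m^i_t|\le2^{-j\beta}m^i_t\le(4h)^\beta(m^i_t)^{1-\beta}.$$
If $\varsigma_0<T_1$, then $X^i_{\varsigma_0}\le2h$, and $m^i\le2h$ on $[\varsigma_0,T_1]$. After $\varsigma_0$, $KX^i$ is dominated by a Yule process started from at most $2hK$ individuals. Its size after one unit of time is a sum of independent geometric variables, and is at most $ChK$ with probability at least $1-e^{-chK}$. Choosing $h$ small gives \eqref{good}.

\emph{Step 2.} Assume \eqref{good} and let $\zeta(t)=\int_0^t(X_s-x(s))ds$. Then $m^i_t=x_i(t)e^{-(A\zeta(t))_i}$, so
$$\zeta'=\big(P(t)-\diag(x(t))A\big)\zeta+(X_t-m_t),$$
where $\|P(t)\|\le C\|\zeta(t)\|/t$ as long as $\|\zeta\|\le1$. Until $\|\zeta\|$ reaches a small fixed level, Lemma \ref{rob} applies and $m^i_t\le C/t$. During this period,
$$\|\zeta(t)\|\le C\eta\int_0^t(t/s)^{\lambda_1}s^{\beta-1}ds\le C\eta t^\beta .$$
For $\eta$ small, the level is therefore not reached before $T_1$. Hence $d_\beta(m_t,x(t))\le Ct^{-\beta}\|\zeta(t)\|\le C\eta$. Moreover $|a^\beta-b^\beta|\le\min(|a-b|^\beta,b^{\beta-1}|a-b|)$, so \eqref{good} gives $d_\beta(X_t,m_t)\le C\eta^\beta$. Altogether,
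$$\sup_{t\le T_1}d_\beta(X_t,x(t))\le C\eta^\beta.$$

\emph{Step 3.} On the event \eqref{good}, $X_{T_1}$ belongs to a fixed compact set. From such a set, the classical fluid limit estimate \cite[Theorem 4.2]{DN} keeps the process within any prescribed distance of the flow during a time $T$, outside an event of probability at most $Ce^{-cK}$. We use the Markov property at time $T_1$ and Theorem \ref{flow}, and choose $\eta$ small. This gives a bound $Ce^{-cK}$, and hence $2e^{-cK}$ for a smaller $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scal} (ii)]
For a continuous subadditive function over a semiflow on a compact space, the uniform growth rate is the supremum of the growth rates of the ergodic invariant measures \cite{S}. We apply this to $\log\|U\|$. Bounded orbits of planar competitive systems converge to equilibria \cite[Section 3.4]{HS}. By Poincar\'e recurrence, the ergodic measures are thus Dirac masses at equilibria $z$, and $\lambda_*$ is the largest real part of an eigenvalue of the matrices $-\diag(z)A$.

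For $z=0$ this matrix vanishes. For $z\ne0$, $z$ is an eigenvector with eigenvalue $-1$, and the other eigenvalue is
$$-z_1z_2\det A=1-a_{11}z_1-a_{22}z_2<1 .$$
It is positive exactly when $\det A<0$ and $z=(a_{22}-a_{12},a_{11}-a_{21})/\det A$ has positive coordinates. This gives the formula for $\lambda_*$.

Assume now $\lambda_*\ge1/2$. Let $z$ be this interior equilibrium, and let $\ell\ne0$ be a left eigenvector of $-\diag(z)A$ for $\lambda_*$. Fix $K$, and start $X=X^K$ from a point $x\in E_K$ with $\|x-rz\|\le2$. Put
$$\tilde t=t+1/r,\qquad\xi_t=X_t-z/\tilde t,\qquad\rho=T\wedge\inf\{t:d_\beta(X_t,x(t))\ge1\},$$
and let $G$ be the event $\{\sup_{t\le T}d_\beta(X_t,x(t))<1\}$. It suffices to treat small $T$, and we take $r$ large.

By Theorem \ref{flow} and Lemma \ref{stat}, $\|x(t)-z/\tilde t\,\|\le C$. With \eqref{elem}, this gives $\|\xi_t\|\le C\tilde t^{\,\beta-1}$ for $t<\rho$, and also for $t=T$ on $G$. Since $T+1/r$ is small, $c/\tilde t\le X^i_t\le C/\tilde t$ before $\rho$. Let $M$ be the martingale part of $X$. As $Az=\mathbf 1$,
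$$d\xi_t=\Big(-\frac1{\tilde t}\big(I+\diag(z)A\big)\xi_t+\tau X_t-\xi_t(A\xi_t)\Big)dt+dM_t .$$
Setting $N_t=\int_0^t(s+1/r)^{1-\lambda_*}\,\ell\cdot dM_s$, we obtain
$$d\big(\tilde t^{\,1-\lambda_*}\ell\cdot\xi_t\big)=\tilde t^{\,1-\lambda_*}\,\ell\cdot\big(\tau X_t-\xi_t(A\xi_t)\big)dt+dN_t .$$
Before $\rho$, the drift is at most $C(\tilde t^{\,-\lambda_*}+\tilde t^{\,2\beta-1-\lambda_*})$ in modulus. It is integrable uniformly in $r$, because $\lambda_*<1$ and $2\beta>\lambda_*$. Hence $|N_\rho|\le C_T$ on $G$.

On the other hand, before $\rho$, $d\langle N\rangle_t/dt$ lies between $c\tilde t^{\,-2\lambda_*}/K$ and $C\tilde t^{\,-2\lambda_*}/K$. The jumps of $N$ are bounded by $C$. Put $v_r=K^{-1}\int_0^T\tilde t^{\,-2\lambda_*}dt$. The Burkholder-Rosenthal inequality gives $\E(N_\rho^4)\le C(v_r^2+1)$, so by the Cauchy-Schwarz inequality,
$$c\,v_r\,\p(G)\le\E\langle N\rangle_\rho=\E(N_\rho^2)\le C_T^2+C(v_r+1)\,\p(G^c)^{1/2}.$$
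Since $\lambda_*\ge1/2$, we have $v_r\to\infty$ as $r\to\infty$. Dividing by $v_r$, we find that $\liminf_{r\to\infty}\p(G^c)$ is bounded below by a positive constant which does not depend on $K$.
\end{proof}

\end{document}
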